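\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}

\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\enc}{\mathcal{E}}
\newcommand{\perc}{\mathcal{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{definition}{Definition}

\title{Noisy quantum trees; a critical threshold for arbitrary encoders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a noisy quantum tree, each node encodes the qubit it receives into one qubit per child, every edge is noisy, and a decoder measures all of the leaves jointly. Suppose that each node has $m$ children and that the noise contracts the Bloch ball by a factor $\lambda$. Measuring and copying carries a bit to infinite depth when $m>1/\lambda^2$. For arbitrary encoders and depolarizing noise, information was known to be lost only when $m<1/\lambda$.

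This paper closes the gap. For every unital qubit noise and every choice of encoders, information is lost when $m\le 1/\lambda^2$. More precisely, on every finite tree, no encoders and decoder can explain more than $18$ times the variance of the root bit that is explained by copying and taking a weighted average of the leaves. This gives the order of the optimal performance below, at, and above the threshold, and an exact criterion on every infinite tree. The proof replaces each noisy qubit by a sampling design that keeps, measures, or discards it, together with an unbiased estimator whose variance is no larger.
\end{abstract}

\section*{Introduction}

Many quantum circuits spread one qubit over a large number of qubits by repeated branching. Examples include the encoders of concatenated codes and the circuits that prepare tree tensor network states. \citet{ym} introduced the noisy quantum tree as a model for noise inside such circuits.

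A qubit enters at the root. Each node passes the qubit it receives through an encoder, which outputs one qubit for each child. Every edge is noisy. At depth $h$, a noiseless decoder may act on all of the qubits together. The question is how much noise the tree can bear before the decoder, for large $h$, learns nothing about the root.

For bits, the answer is known. Suppose that each node copies its bit to $m$ children and each edge is a binary symmetric channel with second eigenvalue $\lambda$. The average of the leaves stays correlated with the root when $m\lambda^2>1$ \citep{ks}. Otherwise no decoder succeeds \citep{brz,ekps,pp}, and other classical encoders do not help \citep{es,pw}. \citet{rohe} found the same threshold in network sampling. He expands the measured feature in eigenfunctions of the transition matrix, so that the variance of an inverse probability weighted average becomes a generating function of distances in the tree. The threshold then appears as a contest between the growth of the tree and the square of an eigenvalue.

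Less is known for qubits. \citet{ym} prove exponential decay of information for Clifford encoders and Pauli noise above code-dependent thresholds. For arbitrary encoders and depolarizing noise, their converse is the percolation bound $m\lambda<1$. \citet{rhc} study transitions in particular families of noisy tree circuits. Converses for general circuits do not close the gap. On a tree, the bound of \citet{razborov} is again the percolation bound, and the bound of \citet{kruw} concerns only a few output qubits. To my knowledge, it has remained open whether entangling encoders can carry information anywhere in the window $1/\lambda<m\le 1/\lambda^2$. Entanglement is a real obstacle here: it can improve the transmission of a single bit over two noisy qubits \citep{bfs}, and it invalidates the classical proof (Section \ref{sec:gap}).

This paper shows that they cannot. The method, like the variance calculation of \citet{rohe}, works with second moments. An arbitrary decoder is expanded in the eigenfunctions of the noise and reproduced by an inverse probability weighted estimator with no larger second moment. Two growth rates emerge. For depolarizing noise they are $m\lambda^3$ for qubits that are still unmeasured and $m\lambda^2$ for measurement outcomes, and the larger one sets the threshold.

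Several ingredients come from earlier work. The comparison with percolation is due to \citet{es} and \citet{pw}. The ordering of channels used below is a variance analogue of the quantum ``less noisy'' orders of \citet{watanabe} and \citet{hrf}. Reweighted random Pauli measurements are the estimators of \citet{hkp}. As I recall it, \citet{zw} use unbiased lifts of observables with dominated second moments to prove that certain channels have zero quantum capacity; no result of theirs is used here. The new step is the functional of Definition \ref{def:psi}, which charges for measuring a qubit once rather than at every level.

Section \ref{sec:prelim} sets up the model and the measure of performance. Section \ref{sec:copy} computes the variance under copying. Section \ref{sec:critical} states the main result, Theorem \ref{thm:main}. Section \ref{sec:gap} locates the difficulty caused by joint measurements. Section \ref{sec:ym} revisits the bounds of \citet{ym}, and Section \ref{sec:discuss} describes the limits of the result. The proofs follow in the appendix.

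\section{Preliminaries}\label{sec:prelim}

The model has three parts: a tree, a noise channel on each edge, and an encoder at each node. All quantum systems are finite dimensional. A \textbf{channel} is a completely positive, trace preserving map, and $\Phi^*$ denotes the adjoint of $\Phi$.

\subsection{Quantum channels on a tree}

Let $\T$ be a finite tree with root $0$ and leaf set $L$, where $0\notin L$. Write $v'$ for the parent of $v$ and $u\wedge v$ for the most recent common ancestor of $u$ and $v$.

The edge from $v'$ to $v$ carries one qubit through a channel $\N_v$. Throughout, $\N_v$ is \textbf{unital}, meaning that $\N_v(I)=I$. With $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ the Pauli matrices, such a channel has the form
\[
\N_v(I+r\cdot\sigma)=I+(B_vr)\cdot\sigma
\]
for a real $3\times3$ matrix $B_v$. Let $\lambda_v\le 1$ be the largest singular value of $B_v$, and assume that $\lambda_v>0$. A \textbf{Pauli channel} has $B_v=\mathrm{diag}(t_1,t_2,t_3)$. Its eigenfunctions are $I,\sigma_1,\sigma_2,\sigma_3$, so $\lambda_v$ is its second eigenvalue in absolute value. The \textbf{depolarizing channel} has $t_1=t_2=t_3=\lambda_v$.

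Each node $u\notin L$ has an \textbf{encoder} $\enc_u$. This is any channel from the qubit at $u$ to the qubits of its children. Encoders may differ from node to node, and the input at the root may have any dimension. The channel from $u$ to the leaves below it is $\Phi_u=\id$ if $u\in L$, and otherwise
\begin{equation}\label{eq:tree}
\Phi_u=\Big(\bigotimes_{v:\,v'=u}\Phi_v\circ\N_v\Big)\circ\enc_u .
\end{equation}

\subsection{Measurements and estimators}

A uniform sign $S\in\{+1,-1\}$ selects one of two states at the root, and the decoder receives the resulting state $\rho_S$ on the leaves. For any pair $\rho=(\rho_+,\rho_-)$ of positive semidefinite matrices, put $\bar\rho=(\rho_++\rho_-)/2$ and $\Delta=(\rho_+-\rho_-)/2$, and define
\begin{equation}\label{eq:J}
J(\rho)=\sup_{X=X^*}\big\{2\Tr(\Delta X)-\Tr(\bar\rho X^2)\big\}.
\end{equation}
If $\rho_\pm$ are states and $\hat S$ is the outcome of measuring $X$, then the expression in braces equals $1-\E(\hat S-S)^2$. So $J\in[0,1]$ is the \textbf{explained variance} of the best estimator of $S$ \citep{personick}. It controls the trace distance $\|\Delta\|_1$:
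\begin{equation}\label{eq:trace}
J(\rho)\le\|\Delta\|_1\le\sqrt{J(\rho)}.
\end{equation}
Let $J_*$ be the supremum of $J$ over the two root states and all encoders, with the tree and the noise held fixed.

\section{The variance under copying}\label{sec:copy}

The simplest encoders create no entanglement. Choose unit vectors with $B_vr_v=\lambda_vn_v$, and set $S_0=S$. Under \textbf{copying}, a node $u$ that holds a sign $S_u$ sends the state $(I+S_u\,r_v\cdot\sigma)/2$ to each child $v$. The child measures $n_v\cdot\sigma$ and calls the outcome $S_v$. The signs form a Markov process indexed by $\T$, with $\E(S_v\mid S_{v'})=\lambda_vS_{v'}$.

\begin{definition}\label{def:G}
Let $a_v$ be the product of the $\lambda$'s on the path from the root to $v$, with $a_0=1$. For a probability vector $w$ on $L$, define
\[
\hat S_w=\sum_{v\in L}w_v\frac{S_v}{a_v},\qquad
\G(w)=\sum_{u,v\in L}\frac{w_uw_v}{a_{u\wedge v}^2},\qquad
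\G_*=\min_w\G(w).
\]
Let $\perc$ be the probability that the root is connected to $L$ when the edge into each $v$ is kept independently with probability $\lambda_v^2$.
\end{definition}

Suppose that all edges have the same $\lambda$ and all leaves have depth $h$. Then $\lambda^{2h}\G(w)$ is the generating function, at $\lambda$, of the distance between two leaves drawn independently from $w$. This is the function that \citet{rohe} studies.

\begin{prop}\label{prop:copy}
Under copying, $\E(\hat S_w\mid S)=S$ and $\E\hat S_w^2=\G(w)$. Consequently copying achieves $J\ge1/\G_*$. Moreover, $\perc\le 2/\G_*$.
\end{prop}

This proposition is not new. The variance formula appears in \citet{ekps} and \citet{rohe}, and the last inequality is due to \citet{lyons92}. Appendix \ref{app:copy} includes the short proofs.

\section{The critical threshold for arbitrary encoders}\label{sec:critical}

The main result says that copying is optimal up to a universal factor.

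\begin{theorem}\label{thm:main}
For every finite tree and all unital qubit channels on its edges,
\begin{equation}\label{eq:main}
\frac{\perc}{2}\ \le\ \frac1{\G_*}\ \le\ J_*\ \le\ 9\,\perc\ \le\ \frac{18}{\G_*}.
\end{equation}
If every edge is depolarizing, then $9$ and $18$ can be replaced by $3$ and $6$.
\end{theorem}

The constants do not depend on the depth, the degrees, or the strength of the noise. For an infinite tree, let $\T_h$ be the union of the paths from the root to depth $h$. Qubits sent to nodes outside $\T_h$ are discarded. Say that a choice of encoders and root states \textbf{transmits} if the explained variance on $\T_h$ stays bounded away from zero as $h\to\infty$.

\begin{corollary}\label{cor:threshold}
Suppose that $\lambda_v=\lambda\in(0,1)$ on every edge.
\begin{enumerate}
\item On the complete $m$-ary tree of height $h$,
\[
J_*\asymp
\begin{cases}
1&\text{if } m>\lambda^{-2},\\
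1/h&\text{if } m=\lambda^{-2},\\
(m\lambda^2)^h&\text{if } m<\lambda^{-2},
\end{cases}
\]
where $\asymp$ hides positive constants that depend only on $m$ and $\lambda$.
\item On an infinite, locally finite tree, some encoders transmit if and only if percolation with parameter $\lambda^2$ gives the root an infinite cluster with positive probability. Otherwise $J_*\to0$. On a Galton-Watson tree with mean $m\in(1,\infty)$, almost surely on survival, some encoders transmit if and only if $m>\lambda^{-2}$.
\item On any finite tree whose root receives a qubit, $\Phi_0$ is within $9\sqrt{\perc}$, in diamond norm, of a channel that ignores its input.
\end{enumerate}
\end{corollary}

The third part shows that entanglement with the input is lost along with the classical bit.

The proof of Theorem \ref{thm:main} occupies the four subsections of Appendix \ref{app:main}. Subsection \ref{app:order} orders channels by explained variance, allowing an entangled side system. Subsection \ref{app:eta} shows that measurements obey the classical percolation recursion. Subsection \ref{app:psi} extends that recursion to all channels, given a bound for a single edge. Subsection \ref{app:design} proves the bound for a single edge.

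For the reason behind the threshold, consider depolarizing noise and regard the three Pauli matrices as units in a survey. Replace the noise by the following design. With probability $\lambda^3$, keep the qubit intact. With probability $\lambda^2(1-\lambda)$ for each $a$, measure $\sigma_a$. Otherwise discard the qubit. Each unit is then included with probability $\lambda^2$ and each pair of units with probability $\lambda^3$.

The noisy value of $\sigma_a$ has mean $\lambda\sigma_a$, so inverse probability weighting gives it the weight $\lambda/\lambda^2$. In a second moment, squares get the factor $\lambda^2/\lambda^2=1$ and cross products get $\lambda^3/\lambda^2=\lambda$. The noise produces exactly these factors, because the product of two distinct Pauli matrices is again an eigenfunction with eigenvalue $\lambda$. So the design is at least as informative as the noisy qubit, whatever the qubit is entangled with.

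The design uses the qubit with probability up to $3\lambda^2$. Paying the factor $3$ at every level would miss the threshold. However, once a subtree has been replaced by a measurement, every edge above it contracts the explained variance by $\lambda^2$. Going from the leaves to the root, intact qubits can turn into measurements, but measurements never turn back. The factor $3$ is therefore paid once.

\section{The gap between separate and joint measurements}\label{sec:gap}

If the decoder cannot measure jointly, then the classical bound holds with its classical constant.

\begin{prop}\label{prop:separate}
If each leaf is measured separately with a fixed measurement, then for all encoders the explained variance of the outcomes is at most $\perc$.
\end{prop}

The classical proof replaces the edges, one at a time, by channels that erase their input with probability $1-\lambda^2$. Under joint measurements this replacement is invalid, because of superdense coding \citep{bw}.

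\begin{prop}\label{prop:dense}
Let $S$ select one of two Bell states on a qubit $A$ and a side qubit $R$. If $A$ is erased with probability $1-\lambda^2$, then $J=\lambda^2$. If instead $A$ is depolarized with parameter $\lambda\in(0,1)$, then $J=2\lambda^2/(1+\lambda)>\lambda^2$.
\end{prop}

In a tree, the other subtrees can play the role of $R$. Thus no edge-by-edge comparison with erasure can reach $m\lambda^2=1$. Theorem \ref{thm:main} shows that the gain in Proposition \ref{prop:dense} does not compound from one level to the next.

\section{Reinterpreting the bounds of Yadavalli and Marvian with Theorem \ref{thm:main}}\label{sec:ym}

Suppose that each edge replaces its qubit by the maximally mixed state with probability $q$, so that $\lambda=1-q$. Copying and the percolation bound of \citet{ym} place the largest tolerable $q$ between $1-m^{-1/2}$ and $1-m^{-1}$. On the binary tree this is the range from $29.3\%$ to $50\%$. By Corollary \ref{cor:threshold}, the lower end is the truth, and the endpoint itself is not tolerable.

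Much of their paper concerns independent bit flips and phase flips, each with probability $p<1/2$. Here $\lambda=1-2p$. For stabilizer encoders, they restrict attention to the subtree that supports a logical operator, and they obtain decay above a threshold that depends on the growth of that subtree. For a given code this can be stronger than Theorem \ref{thm:main}. For example, their Bell tree loses information once $p>(1-2^{-1/4})/2\approx8\%$. A general encoder has no such subtree. Corollary \ref{cor:threshold} gives the exact optimum over all encoders, $p=(1-m^{-1/2})/2$, which is the threshold for classical bits.

\section{Discussion}\label{sec:discuss}

On a tree of qubits with unital noise, entanglement and joint decoding can improve the explained variance of a bit by at most a constant factor. They cannot move the threshold, and they cannot change the rate of decay at or below it. No attempt was made to optimize the constants in Equation \eqref{eq:main}.

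Neither assumption on the edges can be dropped. Consider the non-unital qubit channel that measures in the standard basis and then turns a $1$ into a $0$ with probability $1-\lambda$. It contracts the Bloch ball by $\lambda$, yet copying transmits whenever $m\lambda>1$. Likewise, for any $m\lambda>1$, copying transmits through symmetric noise on a large enough alphabet \citep{mossel}.

Three questions are not settled here. The first is the threshold for amplitude damping. The second is the exact threshold for transmitting entanglement, for which Corollary \ref{cor:threshold} gives only a converse. The third is the extension to circuits whose wires merge as well as branch.

\appendix

\section{Proof of Proposition \ref{prop:copy} and Equation \eqref{eq:trace}}\label{app:copy}

\begin{proof}[Proof of Proposition \ref{prop:copy}]
The Markov property gives $\E(S_v\mid S)=a_vS$. Conditioning on the sign at $u\wedge v$ gives $\E S_uS_v=a_ua_v/a_{u\wedge v}^2$. Summing yields both moments. The estimator $\hat S_w/\G(w)$ has mean squared error $1-1/\G(w)$, so $J\ge1/\G(w)$.

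The last inequality follows by the argument of \citet{bpp}. Order the leaves by a depth-first search. On the event that the root is connected to $L$, let $V$ be the first leaf connected to it, and put $w_u=\pr(V=u)/\perc$. For $u\le v$, the event $\{V=u\}$ does not involve the edges between $u\wedge v$ and $v$. Hence
\[
a_v^2=\pr(0\leftrightarrow v)=\sum_{u\le v}\pr(V=u)\,\frac{a_v^2}{a_{u\wedge v}^2}.
\]
Multiply by $w_v/a_v^2$ and sum over $v$. By symmetry of the summand, $1\ge\perc\,\G(w)/2$.
\end{proof}

\begin{proof}[Proof of Equation \eqref{eq:trace}]
The choice $X=\|\Delta\|_1\operatorname{sgn}(\Delta)$ gives $J\ge\|\Delta\|_1^2$. For the other inequality, write $\Delta$ and $\bar\rho$ in an eigenbasis of $X$. The expression in Equation \eqref{eq:J} is at most $\sum_y\Delta_{yy}^2/\bar\rho_{yy}$, with $0/0=0$. Since $|\Delta_{yy}|\le\bar\rho_{yy}$, this is at most $\sum_y|\Delta_{yy}|\le\|\Delta\|_1$.
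\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

By Proposition \ref{prop:copy}, only the upper bound on $J_*$ in terms of $\perc$ remains to be proved.

\subsection{Comparing channels by explained variance}\label{app:order}

In this appendix a \textbf{pair} consists of two positive semidefinite matrices with arbitrary traces. Channels act on both members. The expression in Equation \eqref{eq:J} equals
\[
\Tr\bar\rho-\tfrac12\Tr\big(\rho_+(X-I)^2\big)-\tfrac12\Tr\big(\rho_-(X+I)^2\big),
\]
so $0\le J(\rho)\le\Tr\bar\rho$. Clearly $J(c\rho)=cJ(\rho)$ for $c\ge0$. Also, $J$ is additive over the blocks of a block diagonal pair. Indeed, deleting the off-diagonal blocks of $X$ preserves $\Tr(\Delta X)$ and does not increase $\Tr(\bar\rho X^2)$.

For channels $\Psi_i$ with a common input and probabilities $\pi_i$, the \textbf{flagged mixture} $\bigoplus_i\pi_i\Psi_i$ applies $\Psi_i$ with probability $\pi_i$ and reports $i$. Its output is block diagonal. So its explained variance is the $\pi$-average of those of the $\Psi_i$, with or without a side system.

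\begin{definition}
For channels $\Phi$ and $\Psi$ with the same input $A$, write $\Phi\preceq\Psi$ if
\[
J\big((\Phi\otimes\id_R)\rho\big)\le J\big((\Psi\otimes\id_R)\rho\big)
\]
for every system $R$ and every pair $\rho$ on $A\otimes R$.
\end{definition}

Equation \eqref{eq:J} gives a sufficient condition. Suppose that for every $R$ and every Hermitian $X$ there is a Hermitian $Y$ with
\begin{equation}\label{eq:lift}
(\Psi^*\otimes\id)(Y)=(\Phi^*\otimes\id)(X),\qquad
(\Psi^*\otimes\id)(Y^2)\le(\Phi^*\otimes\id)(X^2).
\end{equation}
Then $\Phi\preceq\Psi$.

\begin{fact}\label{fact:order}
The relation $\preceq$ is transitive and has the following properties.
\begin{enumerate}
\item $\enc\circ\Phi\preceq\Phi$ for every channel $\enc$. In particular, every channel is $\preceq\id$, and no channel increases $J$.
\item If $\Phi\preceq\Psi$, then $\Phi\circ\enc\preceq\Psi\circ\enc$.
\item If $\Phi_i\preceq\Psi_i$ for all $i$, then $\bigotimes_i\Phi_i\preceq\bigotimes_i\Psi_i$ and $\bigoplus_i\pi_i\Phi_i\preceq\bigoplus_i\pi_i\Psi_i$.
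\end{enumerate}
\end{fact}

\begin{proof}
For the first property, take $Y=(\enc^*\otimes\id)(X)$ in Equation \eqref{eq:lift}. Kadison's inequality gives $Y^2\le(\enc^*\otimes\id)(X^2)$. The second property is immediate. For tensor products, replace one factor at a time and count the outputs of the other factors as part of $R$. For flagged mixtures, use the averaging property above.
\end{proof}

\subsection{The recursion for measurements}\label{app:eta}

A \textbf{measurement} is a channel $M(\xi)=\sum_y\Tr(F_y\xi)\,|y\rangle\langle y|$, where finitely many matrices $F_y\ge0$ sum to $I$. The trace is the measurement with one outcome. Tensor products and flagged mixtures of measurements are measurements, and so is $M\circ\enc$ for any channel $\enc$.

For a channel $\Phi$, let $\eta(\Phi)$ be the least $\eta\in[0,1]$ such that
\begin{equation}\label{eq:eta}
J(\Phi\rho)-J(\Tr\rho)\le\eta\,\big(J(\rho)-J(\Tr\rho)\big)
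\end{equation}
for every pair $\rho$ on the input of $\Phi$. No side system is allowed in this definition. It follows directly that
\begin{equation}\label{eq:etarules}
\eta(\Tr)=0,\qquad
\eta(\Phi\circ\Psi)\le\eta(\Phi)\eta(\Psi),\qquad
\eta\Big(\bigoplus_i\pi_i\Phi_i\Big)\le\sum_i\pi_i\eta(\Phi_i).
\end{equation}
The next lemma is a form of a known contraction bound \citep{hr}.

\begin{lemma}\label{lem:noise}
If $\N$ is a unital qubit channel whose matrix $B$ has largest singular value $\lambda>0$, then $\eta(\N)\le\lambda^2$.
\end{lemma}

\begin{proof}
Given $X=x_0I+x\cdot\sigma$, put $Y=x_0I+\lambda^{-2}(B^Tx)\cdot\sigma$. Then $\lambda^2Y+(1-\lambda^2)x_0I=\N^*(X)$. Since $(x\cdot\sigma)^2=|x|^2I$ and $|B^Tx|\le\lambda|x|$,
\[
\lambda^2Y^2+(1-\lambda^2)x_0^2I
=\big(x_0^2+\lambda^{-2}|B^Tx|^2\big)I+2x_0(B^Tx)\cdot\sigma
\le\N^*(X^2).
\]
Substituting into Equation \eqref{eq:J} gives $J(\N\rho)\le\lambda^2J(\rho)+(1-\lambda^2)J(\Tr\rho)$.
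\end{proof}

\begin{lemma}\label{lem:product}
If $M_1$ and $M_2$ are measurements with $\eta_i=\eta(M_i)$, then
\[
\eta(M_1\otimes M_2)\le\eta_1+\eta_2-\eta_1\eta_2 .
\]
\end{lemma}

\begin{proof}
Let $\rho$ be a pair on the two systems, possibly entangled. Let $F_y$ be the matrices of $M_2$. Then $\rho^y=\Tr_2[(I\otimes F_y)\rho]$ is a pair on the first system. By additivity over $y$ and Equation \eqref{eq:eta},
\begin{align*}
J\big((M_1\otimes M_2)\rho\big)=\sum_yJ(M_1\rho^y)
&\le\eta_1\sum_yJ(\rho^y)+(1-\eta_1)\sum_yJ(\Tr\rho^y)\\
&=\eta_1J\big((\id\otimes M_2)\rho\big)+(1-\eta_1)J(M_2\Tr_1\rho)\\
&\le\eta_1J(\rho)+(1-\eta_1)\big[\eta_2J(\rho)+(1-\eta_2)J(\Tr\rho)\big].
\end{align*}
The last line uses Equation \eqref{eq:eta} for $M_2$ and the fact that no channel increases $J$.
\end{proof}

\subsection{The recursion for all channels}\label{app:psi}

Fix a constant $C\ge1$. The following functional charges full price for an intact input and a price discounted by $C$ for a measurement.

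\begin{definition}\label{def:psi}
For a channel $\Phi$, define
\[
\psi(\Phi)=\inf\Big\{\varepsilon+(1-\varepsilon)\frac{\eta(M)}{C}\ :\ \Phi\preceq\varepsilon\,\id\oplus(1-\varepsilon)M\Big\},
\]
where $\varepsilon$ ranges over $[0,1]$ and $M$ ranges over measurements on the input of $\Phi$.
\end{definition}

Taking $\varepsilon=1$ shows that $\psi\le1$. Taking $\varepsilon=0$ shows that $\psi(M)\le\eta(M)/C$ for a measurement. If $\Phi\preceq\Psi$, then $\psi(\Phi)\le\psi(\Psi)$.

\begin{lemma}\label{lem:psi}
For all channels with matching inputs and outputs,
\begin{enumerate}
\item $\psi(\bigoplus_i\pi_i\Phi_i)\le\sum_i\pi_i\psi(\Phi_i)$;
\item $\psi(\Phi\circ\Psi)\le\psi(\Phi)\max\{\psi(\Psi),\eta(\Psi)\}\le\psi(\Phi)$;
\item $1-\psi(\Phi_1\otimes\Phi_2)\ge(1-\psi(\Phi_1))(1-\psi(\Phi_2))$;
\item $J(\Phi\rho)\le C\psi(\Phi)$ for every pair of states $\rho$.
\end{enumerate}
\end{lemma}

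\begin{proof}
In each part, take any $(\varepsilon,M)$ allowed for $\Phi$ in Definition \ref{def:psi}, or any $(\varepsilon_i,M_i)$ allowed for $\Phi_i$. Pass to the infimum at the end.

For part 1, apply Fact \ref{fact:order}. Merge the identity branches into one branch of probability $\sum_i\pi_i\varepsilon_i$, which does not change $J$. The remaining branches form a flagged mixture of measurements, whose $\eta$ is bounded by Equation \eqref{eq:etarules}.

For part 2, Fact \ref{fact:order} gives $\Phi\circ\Psi\preceq\varepsilon\Psi\oplus(1-\varepsilon)(M\circ\Psi)$, and $M\circ\Psi$ is a measurement. By part 1 and Equation \eqref{eq:etarules},
\[
\psi(\Phi\circ\Psi)\le\varepsilon\,\psi(\Psi)+(1-\varepsilon)\frac{\eta(M)}{C}\,\eta(\Psi).
\]

For part 3, the tensor product of the two dominating channels is a flagged mixture with four branches. One is $M_1\otimes M_2$, with probability $(1-\varepsilon_1)(1-\varepsilon_2)$. Each of the other three is $\preceq\id$. So
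\[
1-\psi(\Phi_1\otimes\Phi_2)\ge(1-\varepsilon_1)(1-\varepsilon_2)\Big(1-\frac{\eta(M_1\otimes M_2)}{C}\Big).
\]
By Lemma \ref{lem:product} and $C\ge1$, the last factor is at least $(1-\eta(M_1)/C)(1-\eta(M_2)/C)$. Finally, $(1-\varepsilon_i)(1-\eta(M_i)/C)$ is one minus the quantity minimized in Definition \ref{def:psi}.

For part 4, a pair of states has $J(\rho)\le1$ and $J(\Tr\rho)=0$. Therefore
\[
J(\Phi\rho)\le\varepsilon J(\rho)+(1-\varepsilon)J(M\rho)\le\varepsilon+(1-\varepsilon)\eta(M)\le C\Big(\varepsilon+(1-\varepsilon)\frac{\eta(M)}C\Big).\qedhere
\]
\end{proof}

\subsection{A sampling design for one noisy qubit}\label{app:design}

Write $\N_t$ for the Pauli channel with eigenvalues $t=(t_1,t_2,t_3)$. The product $\sigma_a\sigma_b$ is an eigenfunction of $\N_t^*$. Its eigenvalue is the $(a,b)$ entry of
\[
\Lambda=\begin{pmatrix}1&t_3&t_2\\t_3&1&t_1\\t_2&t_1&1\end{pmatrix}.
\]

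\begin{lemma}\label{lem:design}
Let $\nu,\mu_1,\mu_2,\mu_3\ge0$ have sum at most one. Suppose that $\alpha,\beta\in\mathbb R^3$ satisfy
\[
\nu\alpha_a+\mu_a\beta_a=t_a\quad(a=1,2,3),\qquad
D:=\Lambda-\nu\,\alpha\alpha^T-\mathrm{diag}(\mu_a\beta_a^2)\ge0 .
\]
Then $\psi(\N_t)\le\nu+(\mu_1+\mu_2+\mu_3)/C$.
\end{lemma}

\begin{proof}
Let $\Psi$ be the flagged mixture that applies the identity with probability $\nu$, measures $\sigma_a$ with probability $\mu_a$, and otherwise applies the trace. By part 1 of Lemma \ref{lem:psi}, it is enough to show that $\N_t\preceq\Psi$.

Expand a Hermitian matrix on the qubit and a side system $R$ as
\[
X=W_0+\sum_aW_a,\qquad W_0=I\otimes X_0,\qquad W_a=\sigma_a\otimes X_a,
\]
where $X_0,\dots,X_3$ are Hermitian. Define a block diagonal $Y$ on the output of $\Psi$ and $R$ by
\[
Y=\begin{cases}
W_0+\sum_a\alpha_aW_a&\text{if the qubit is kept},\\
X_0+s\beta_aX_a&\text{if $\sigma_a$ is measured with outcome $s=\pm1$},\\
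X_0&\text{if the qubit is discarded}.
\end{cases}
\]
The adjoint of measuring $\sigma_a$ sends the function $s$ to $\sigma_a$ and the constant $1$ to $I$. Hence
\[
(\Psi^*\otimes\id)(Y)=W_0+\sum_at_aW_a=(\N_t^*\otimes\id)(X).
\]
Put $K=W_0^2+\sum_at_a(W_0W_a+W_aW_0)$. The two second moments are
\begin{align*}
(\Psi^*\otimes\id)(Y^2)&=K+\nu\sum_{a,b}\alpha_a\alpha_bW_aW_b+\sum_a\mu_a\beta_a^2W_a^2,\\
(\N_t^*\otimes\id)(X^2)&=K+\sum_{a,b}\Lambda_{ab}W_aW_b .
\end{align*}
The second minus the first is $\sum_{a,b}D_{ab}W_aW_b$. Diagonalizing the real positive semidefinite matrix $D$ writes this as a sum of squares of Hermitian matrices. So Equation \eqref{eq:lift} holds.
\end{proof}

\begin{lemma}\label{lem:edge}
Let $\N$ be a unital qubit channel with largest singular value $\lambda>0$. If $C=9$, then $\psi(\N)\le\lambda^2$. If $\N$ is depolarizing, then the same holds with $C=3$.
\end{lemma}

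\begin{proof}
The case $\lambda=1$ is trivial, so let $\lambda<1$. The first step reduces to three channels.

Composing with a unitary on either side does not change $\psi$, by Fact \ref{fact:order} and part 2 of Lemma \ref{lem:psi}. Up to such unitaries, $\N$ is a Pauli channel $\N_t$ with $\max_a|t_a|=\lambda$ \citep{kr}. The map $\N_t$ is a channel exactly when
\begin{equation}\label{eq:cp}
1+s_1t_1+s_2t_2+s_3t_3\ge0\quad\text{for all signs with } s_1s_2s_3=1 .
\end{equation}
These four numbers are four times the probabilities of the Pauli errors. Together with $|t_a|\le\lambda$, they define a polytope. A mixture of channels is obtained from the flagged mixture by forgetting the flag, so $\psi$ is convex by part 1 of Lemma \ref{lem:psi}. It therefore suffices to treat the vertices of the polytope.

Any two of the left sides in Equation \eqref{eq:cp} sum to $2(1\pm t_a)>0$ for some $a$. So at most one of them vanishes, and a vertex has two coordinates equal to $\pm\lambda$. Unitaries can permute the coordinates and flip any two signs. We may thus assume that $t=(\lambda,\lambda,\tau)$. The constraints then read $\max\{2\lambda-1,-\lambda\}\le\tau\le\lambda$, and at a vertex $\tau$ is an endpoint. This leaves three cases for Lemma \ref{lem:design}.

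\emph{Case 1: $\tau=\lambda$.} This is the depolarizing channel. Take
\[
\nu=\lambda^3,\qquad\mu_a=\lambda^2(1-\lambda),\qquad\alpha_a=\beta_a=1/\lambda .
\]
The probabilities sum to $3\lambda^2-2\lambda^3\le1$. Also, $\nu\alpha_a+\mu_a\beta_a=\lambda$ and $D=0$. For $C\ge3$,
\[
\psi(\N_t)\le\lambda^3+3\lambda^2(1-\lambda)/C\le\lambda^2 .
\]

\emph{Case 2: $\tau=2\lambda-1>0$.} Take
\[
\nu=\tau^2,\quad\mu_1=\mu_2=2\lambda(1-\lambda),\quad\mu_3=0,\quad
\alpha=(\lambda,\lambda,1)/\tau,\quad\beta=(1,1,0).
\]
The probabilities sum to one and $\nu\alpha_a+\mu_a\beta_a=t_a$. The matrix $D$ equals $(1-\lambda)^2zz^T$ with $z=(1,-1,0)$. Now $\lambda^2-\nu=(1-\lambda)(3\lambda-1)$, and $\lambda\le3\lambda-1$ because $\lambda>1/2$. So $\mu_1+\mu_2\le4(\lambda^2-\nu)$, and $\psi(\N_t)\le\lambda^2$ for $C\ge4$.

\emph{Case 3: $\tau\le0$.} Here $\sum_a|t_a|=2\lambda-\tau\le1$. Put $d_a=1-\sum_{b\ne a}|t_b|$, so that $d_a\ge|t_a|$. Take
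\[
\nu=0,\qquad\mu_a=t_a^2/d_a,\qquad\beta_a=d_a/t_a,
\]
with $\mu_a=\beta_a=0$ if $t_a=0$. Then $\mu_a\beta_a=t_a$ and $\sum_a\mu_a\le\sum_a|t_a|\le1$. Since $\mu_a\beta_a^2\le d_a$, the matrix $D$ is diagonally dominant and hence positive semidefinite. If $\lambda\le1/3$, then $d_a\ge1/3$ and $\sum_a\mu_a\le9\lambda^2$. If $\lambda>1/3$, then $\sum_a\mu_a\le1<9\lambda^2$. So $\psi(\N_t)\le\lambda^2$ for $C=9$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $C=9$, or $C=3$ if every edge is depolarizing. Let $\perc_u$ be the probability that $u$ is connected to a leaf below it. Then $\perc_u=1$ on $L$, and otherwise
\begin{equation}\label{eq:perc}
\perc_u=1-\prod_{v:\,v'=u}(1-\lambda_v^2\perc_v).
\end{equation}
Lemmas \ref{lem:noise} and \ref{lem:edge} give $\eta(\N_v)\le\lambda_v^2$ and $\psi(\N_v)\le\lambda_v^2$. By part 2 of Lemma \ref{lem:psi}, $\psi(\Phi_v\circ\N_v)\le\lambda_v^2\psi(\Phi_v)$. Apply parts 2 and 3 of that lemma to Equation \eqref{eq:tree} to obtain
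\[
\psi(\Phi_u)\le1-\prod_{v:\,v'=u}\big(1-\lambda_v^2\psi(\Phi_v)\big).
\]
Since $\psi\le1$ at the leaves, induction gives $\psi(\Phi_u)\le\perc_u$ for every $u$. By part 4, $J(\Phi_0\rho)\le C\perc$ for all encoders and all root states.
\end{proof}

\section{Proofs of the remaining results in Sections \ref{sec:critical} and \ref{sec:gap}}

\begin{proof}[Proof of Corollary \ref{cor:threshold}]
For part 1, $\G(w)=\E\hat S_w^2$ is convex in $w$ and invariant under the automorphisms of the tree. So the uniform vector minimizes it. Two independent uniform leaves have a common ancestor at depth $j$ with probability $m^{-j}$. Using $\lambda^{-2k}=1+(1-\lambda^2)\sum_{j=1}^k\lambda^{-2j}$,
\[
\G_*=1+(1-\lambda^2)\sum_{j=1}^h(m\lambda^2)^{-j}.
\]
Theorem \ref{thm:main} now gives the three rates.

For part 2, the value of $\perc$ on $\T_h$ decreases to the probability that the root has an infinite cluster. If this limit is zero, then $J_*\le9\perc\to0$. If it is positive, then copying, which does not depend on $h$, has $J\ge\perc/2$ at every depth.

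On a Galton-Watson tree, the cluster of the root is a Galton-Watson tree with mean $m\lambda^2$, and it has no children with positive probability. If $m\lambda^2\le1$, it is almost surely finite, so the limit is zero for almost every tree. If $m\lambda^2>1$, the limit is almost surely positive on survival, because the critical percolation probability is then $1/m$ \citep{lyons90}.

For part 3, write
\[
\Phi_0(\xi)=\Tr(\xi)\,\Phi_0(I/2)+\sum_a\Tr(\sigma_a\xi)\,\Phi_0(\sigma_a/2).
\]
The map $\xi\mapsto\Tr(\sigma_a\xi)$ has diamond norm one. Apply Equation \eqref{eq:trace} and Theorem \ref{thm:main} to the root states $(I\pm\sigma_a)/2$. This gives $\|\Phi_0(\sigma_a/2)\|_1\le3\sqrt\perc$. Summing over $a$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:separate}]
Replace the identity at each leaf by its measurement. Then every $\Phi_u$ in Equation \eqref{eq:tree} is a measurement. Equation \eqref{eq:etarules}, Lemmas \ref{lem:noise} and \ref{lem:product}, and Equation \eqref{eq:perc} give $\eta(\Phi_u)\le\perc_u$ by induction. For a pair of states, $J(\Phi_0\rho)\le\eta(\Phi_0)$.
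\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dense}]
The two Bell states are orthogonal and have the same marginal on $R$. So erasure gives $J=\lambda^2\cdot1+(1-\lambda^2)\cdot0$. After depolarizing, both states are diagonal in the Bell basis. Each puts mass $(1+3\lambda)/4$ on the state that was sent and $(1-\lambda)/4$ on each of the others. Thus $\Delta$ has two nonzero entries, $\pm\lambda/2$, and at those entries $\bar\rho$ equals $(1+\lambda)/4$. Hence $J=\sum_y\Delta_{yy}^2/\bar\rho_{yy}=2\lambda^2/(1+\lambda)$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Benjamini et al.(1995)]{bpp}
I.~Benjamini, R.~Pemantle, and Y.~Peres. Martin capacity for Markov chains. \emph{Ann. Probab.}, 23:1332--1346, 1995.

\bibitem[Bennett et al.(1996)]{bfs}
C.~H. Bennett, C.~A. Fuchs, and J.~A. Smolin. Entanglement-enhanced classical communication on a noisy quantum channel. arXiv:quant-ph/9611006, 1996.

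\bibitem[Bennett and Wiesner(1992)]{bw}
C.~H. Bennett and S.~J. Wiesner. Communication via one- and two-particle operators on Einstein-Podolsky-Rosen states. \emph{Phys. Rev. Lett.}, 69:2881--2884, 1992.

\bibitem[Bleher et al.(1995)]{brz}
P.~M. Bleher, J.~Ruiz, and V.~A. Zagrebnov. On the purity of the limiting Gibbs state for the Ising model on the Bethe lattice. \emph{J. Stat. Phys.}, 79:473--482, 1995.

\bibitem[Evans et al.(2000)]{ekps}
W.~Evans, C.~Kenyon, Y.~Peres, and L.~J. Schulman. Broadcasting on trees and the Ising model. \emph{Ann. Appl. Probab.}, 10:410--433, 2000.

\bibitem[Evans and Schulman(1999)]{es}
W.~Evans and L.~J. Schulman. Signal propagation and noisy circuits. \emph{IEEE Trans. Inform. Theory}, 45:2367--2373, 1999.

\bibitem[Hiai and Ruskai(2016)]{hr}
F.~Hiai and M.~B. Ruskai. Contraction coefficients for noisy quantum channels. \emph{J. Math. Phys.}, 57:015211, 2016.

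\bibitem[Hirche et al.(2020)]{hrf}
C.~Hirche, C.~Rouz\'e, and D.~Stilck Fran\c{c}a. On contraction coefficients, partial orders and approximation of capacities for quantum channels. arXiv:2011.05949, 2020.

\bibitem[Huang et al.(2020)]{hkp}
H.-Y. Huang, R.~Kueng, and J.~Preskill. Predicting many properties of a quantum system from very few measurements. \emph{Nature Physics}, 16:1050--1057, 2020.

\bibitem[Kempe et al.(2008)]{kruw}
J.~Kempe, O.~Regev, F.~Unger, and R.~de Wolf. Upper bounds on the noise threshold for fault-tolerant quantum computing. arXiv:0802.1464, 2008.

\bibitem[Kesten and Stigum(1966)]{ks}
H.~Kesten and B.~P. Stigum. Additional limit theorems for indecomposable multidimensional Galton-Watson processes. \emph{Ann. Math. Statist.}, 37:1463--1481, 1966.

\bibitem[King and Ruskai(2001)]{kr}
C.~King and M.~B. Ruskai. Minimal entropy of states emerging from noisy quantum channels. \emph{IEEE Trans. Inform. Theory}, 47:192--209, 2001.

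\bibitem[Lyons(1990)]{lyons90}
R.~Lyons. Random walks and percolation on trees. \emph{Ann. Probab.}, 18:931--958, 1990.

\bibitem[Lyons(1992)]{lyons92}
R.~Lyons. Random walks, capacity and percolation on trees. \emph{Ann. Probab.}, 20:2043--2088, 1992.

\bibitem[Mossel(2001)]{mossel}
E.~Mossel. Reconstruction on trees: beating the second eigenvalue. \emph{Ann. Appl. Probab.}, 11:285--300, 2001.

\bibitem[Pemantle and Peres(2010)]{pp}
R.~Pemantle and Y.~Peres. The critical Ising model on trees, concave recursions and nonlinear capacity. \emph{Ann. Probab.}, 38:184--206, 2010.

\bibitem[Personick(1971)]{personick}
S.~Personick. Application of quantum estimation theory to analog communication over quantum channels. \emph{IEEE Trans. Inform. Theory}, 17:240--246, 1971.

\bibitem[Polyanskiy and Wu(2017)]{pw}
Y.~Polyanskiy and Y.~Wu. Strong data-processing inequalities for channels and Bayesian networks. In \emph{Convexity and Concentration}, pages 211--249. Springer, 2017.

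\bibitem[Ravindranath et al.(2025)]{rhc}
V.~Ravindranath, Y.~Han, and X.~Chen. Entanglement transitions in noisy quantum circuits on trees. arXiv:2503.05027, 2025.

\bibitem[Razborov(2004)]{razborov}
A.~A. Razborov. An upper bound on the threshold quantum decoherence rate. \emph{Quantum Inf. Comput.}, 4:222--228, 2004.

\bibitem[Rohe(2015)]{rohe}
K.~Rohe. Network driven sampling; a critical threshold for design effects. arXiv:1505.05461, 2015.

\bibitem[Watanabe(2012)]{watanabe}
S.~Watanabe. Private and quantum capacities of more capable and less noisy quantum channels. \emph{Phys. Rev. A}, 85:012326, 2012.

\bibitem[Yadavalli and Marvian(2023)]{ym}
S.~A. Yadavalli and I.~Marvian. Noisy quantum trees: infinite protection without correction. arXiv:2306.14294, 2023.

\bibitem[Zhu and Wang(2026)]{zw}
C.~Zhu and X.~Wang. Preprint on zero quantum capacity beyond the no-cloning and PPT mechanisms, 2026. Cited from memory.

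\end{thebibliography}

\end{document}
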